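\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathcal{E}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\sop}{\Sigma\Pi(\Sigma\Pi)^{[s]}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Avg}{Avg}

\title{Sums of products of polynomials in up to $o(N)$ variables:\\ sharper lower bounds and smaller hitting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $N$-variate polynomial is written as
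$$P=\sum_{i=1}^T\prod_{j=1}^d Q_{ij},$$
where the $Q_{ij}$ have any degree but involve at most $s$ variables each. For $s=N^\mu$ with $\mu<1$, Kumar and Saraf proved $Td\ge n^{\Omega(\sqrt n)}$ in characteristic zero, for a polynomial in $\VNP$ of degree $n\approx N^{(1-\mu)/6}$. We obtain the following improvements.
\begin{itemize}
\item Over every field, one explicit multilinear polynomial with small depth four formulas satisfies a tradeoff between $T$ and $d$ for all $s$. If $d$ is polynomial in $N$ and $N^{\Omega(1)}\le s=o(N)$, the least possible $T$ is $N^{\Theta(N/s)}$. With no restriction on $d$, the size $Td$ is superpolynomial for every $s=o(N)$, and $T=2^{\Omega(N)}$ for constant $s$. We also prove the bound $n^{\Omega(\sqrt n)}$ over every field, for a degree $n$ polynomial in $\VP$ and all $s\le N/n^{1+\epsilon}$.
\item In characteristic zero or large characteristic, we construct hitting sets of size $\exp(O(s\log^3N))$ when $T$, $d$ and the degree are polynomial in $N$. The exponent is optimal up to the logarithmic factors.
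\end{itemize}
Both follow from one fact: if $T$ is small, then the low order derivatives of $P$ cannot have many leading monomials that are pairwise far apart.
\end{abstract}

\section{Introduction}

Proving lower bounds for arithmetic circuits and derandomizing polynomial identity testing (PIT) are two closely linked problems. Depth reduction~\cite{AV08,GKKS13} shows that sufficiently strong answers for depth three or four would carry over to general circuits. This motivates the study of shallow circuits that are not assumed to be homogeneous, and the search for their exact complexity.

\paragraph{The model.} A $\sop$ circuit for $P\in\F[X_1,\dots,X_N]$ is an expression
\begin{equation}\label{eq:model}
P=\sum_{i=1}^T\prod_{j=1}^d Q_{ij}
\end{equation}
in which every $Q_{ij}$ involves at most $s$ variables. We call $T$ the top fan-in, $d$ the product fan-in and $Td$ the size. The degree and the number of monomials of a factor are not charged for, and factors may share variables. Depth three circuits of bottom fan-in $s$ are a special case.

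\paragraph{Earlier lower bounds.} Extending a result of Kayal and Saha~\cite{KS14} on depth three circuits, Kumar and Saraf proved the following.

\begin{thm}[Kumar--Saraf~\cite{KS15}]\label{thm:KS}
Fix $0\le\mu<1$ and a field of characteristic zero. Some family in $\VNP$, of degree $n$ in $N=n^{O_\mu(1)}$ variables, requires $\sop$ circuits of size $n^{\Omega_\mu(\sqrt n)}$ when $s=N^\mu$.
\end{thm}

Their polynomial has $N=\Theta(n^{6/(1-\mu)})$ variables. So $s$ is about $N/n^6$, and in terms of $N$ the bound is $N^{\Omega(N^{(1-\mu)/12})}$. Independently, Kayal and Saha~\cite{KS15arity} showed that iterated matrix multiplication of degree $n$ needs $T\ge n^{\Omega(n/s)}$ for $s\le\sqrt n$, whatever $d$ is. There too $n\le N^{1-\Omega(1)}$.

Later work gave $N^{\Omega(\sqrt n)}$ bounds for circuits of locally low algebraic rank~\cite{KS17}, superpolynomial bounds for all constant depth circuits~\cite{LST21,For24}, and an $n^{\Omega(\sqrt n)}$ bound for homogeneous depth five circuits computing a polynomial in about $n^3$ variables~\cite{OAI26}. These results charge for computing the factors. Bounds exponential in $N/s$ are available in the multilinear setting, where the factors of a product have disjoint sets of variables, by the method of Raz and Yehudayoff~\cite{RY09}. For overlapping factors we know of no earlier bound of that strength, and of none that is superpolynomial for all $s=o(N)$.

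\paragraph{Earlier identity tests.} The hitting sets of~\cite{KS15} have subexponential size when $s\le N^\mu$ with $\mu<1/2$, $d$ is polynomial, and both $T$ and the individual degree are polylogarithmic. Removing the degree restriction is the first open problem of that paper. When the factors have polynomially many monomials, the subexponential tests for constant depth circuits~\cite{LST21,AF22} also apply. For $s=1$, quasipolynomial hitting sets have long been known~\cite{FS13,ASS13}.

\subsection{Our results}

\paragraph{Lower bounds.} Our main theorem covers all values of $s$ and $d$ with a single polynomial. Logarithms are to base $2$, except for $\ln$.

\begin{thm}\label{thm:main}
There are an absolute constant $c>0$ and explicit multilinear polynomials $P_N$ in $N\ge100$ variables, with $0/1$ coefficients and depth four formulas of size $O(N^2\log^2N)$, for which the following holds. Over every field and for every $1\le s\le N$, any $\sop$ circuit for $P_N$ satisfies
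$$\log(8sT)\ \ge\ c\cdot\frac Ns\cdot\frac{\log^2(2s)}{\min\{s,\ \log(2sd)\}}.$$
On the other hand, $P_N$ has a $\sop$ circuit with $d=N$ and $T\le(2s)^{N/s}\log^2N$.
\end{thm}

\begin{cor}\label{cor:main}
Over every field, the following hold for $\sop$ circuits computing $P_N$.
\begin{enumerate}
\item Fix $\mu>0$ and $a\ge1$, and let $N^\mu\le s=o(N)$. Among circuits with $d\le N^a$, the least top fan-in is $N^{\Theta(N/s)}$.
\item Every circuit has $Td\ge(2s)^{2\sqrt{cN/s}-4}$. So the least size is superpolynomial when $s=o(N)$, while it is polynomial when $s=\Omega(N)$.
\item Whatever $d$ is, $\log(8sT)\ge cN\log^2(2s)/s^2$. In particular $T=2^{\Omega(N)}$ for constant $s$.
\end{enumerate}
\end{cor}

For $s=N^\mu$ with $0<\mu<1$, the exponent $N^{(1-\mu)/12}$ of Theorem~\ref{thm:KS} thus becomes $N^{(1-\mu)/2}$ in general. For polynomial $d$ it becomes $N^{1-\mu}$, which is tight. Kumar, Oliveira and Saptharishi~\cite{KOS19} show that every polynomial size syntactically multilinear circuit can be put in the form~\eqref{eq:model} with $T=N^{O(N/s)}$ and $d\le N$. Hence a larger exponent in item~1, for any explicit multilinear polynomial, would give superpolynomial lower bounds for such circuits.

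The polynomial $P_N$ has large degree. The next theorem shows that the method loses nothing when hardness is measured against the degree.

\begin{thm}\label{thm:lowdeg}
For large $n$ and all $N\ge n^2$ there is an explicit multilinear polynomial $F_{n,N}$ of degree at most $n$ in $N$ variables, with circuits of size $N^{O(1)}$, for which the following holds. For every fixed $\epsilon>0$ and over every field, any $\sop$ circuit for $F_{n,N}$ with $s\le N/n^{1+\epsilon}$ has $Td\ge n^{\Omega_\epsilon(\sqrt n)}$.
\end{thm}

Taking $\epsilon=1$ and $N=n^{\lceil2/(1-\mu)\rceil}$ gives Theorem~\ref{thm:KS} over every field and for a family in $\VP$.

\paragraph{Blackbox PIT.} The same argument gives hitting sets directly, without a hardness-randomness tradeoff.

\begin{thm}\label{thm:pit}
Let $\F$ have characteristic zero or greater than $k\ge1$. The $N$-variate polynomials of individual degree at most $k$ that have a representation~\eqref{eq:model} admit a hitting set of size
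$$(2Nk)^{O\left(s\,\cdot\,\min\{s,\,\log(2d)\}\,\cdot\,\log(2T)\right)}.$$
It can be constructed in time polynomial in this bound. If $\F$ is finite, its points may lie in an extension field.
\end{thm}

When $T$, $d$ and $k$ are polynomial in $N$, the size is $\exp(O(s\log^3N))$. This is quasipolynomial for polylogarithmic $s$, and subexponential for $s=N^\mu$ with any $\mu<1$. Every hitting set has at least $(k+1)^s$ points, because the class contains all polynomials in $X_1,\dots,X_s$ of individual degree at most $k$. For constant $s$ our size is $(2Nk)^{O(\log 2T)}$, independently of $d$.

\paragraph{What is not proved.} One would like to have $T\ge2^{\Omega(N/s)}$ with no condition on $d$. We do not prove this. When $d$ may be very large, a quadratic gap remains between the exponent $\sqrt{N/s}$ in item~2 of Corollary~\ref{cor:main} and the exponent $N/s$ of the upper bound.

\paragraph{Organisation of the paper.} Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelims} sets up the complexity measure. The lower bounds are proved in Section~\ref{sec:lb} and Theorem~\ref{thm:pit} in Section~\ref{sec:pit}. Section~\ref{sec:open} lists open problems.

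\section{Proof overview}\label{sec:overview}

Let $\vartheta_u=X_u\,\partial/\partial X_u$. An \emph{operator of order at most $r$} is an $\F$-linear combination of compositions of at most $r$ of the $\vartheta_u$. Such an operator multiplies each monomial by a scalar. The \emph{distance} between two monomials is the number of variables whose exponents in them differ. Our main tool is the following theorem.

\begin{thm}\label{thm:key}
Let $P$ be as in~\eqref{eq:model}, over any field, and fix a monomial order. Let $r\ge1$ and $2\le L\le e^{rs}$, and let $\op_1,\dots,\op_L$ be operators of order at most $r$. Suppose that $\op_1P,\dots,\op_LP$ are nonzero and that their leading monomials are at pairwise distance at least $\Delta$, where
$$\Delta\ln L\ \ge\ 1080\,rs\cdot\min\{rs,\ \ln(Ld^r)\}.$$
Then $T\ge\sqrt L/4$.
\end{thm}

\subsection{Overview of the lower bounds}

A derivative of order $r$ touches at most $r$ factors of a product $G$. It therefore equals $G$ times a sum of rational functions in $rs$ variables each. These functions have arbitrary degree, so the usual count of shifted partial derivatives~\cite{Kay12,GKKS14} does not apply. Kumar and Saraf project to multilinear monomials, as in~\cite{KLSS14}. Such a projection kills most shifts of a long monomial.

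We instead measure dimension over the subfield generated by the $p$-th powers of the variables, where $p$ is an auxiliary prime unrelated to the characteristic. Exponents then matter only modulo $p$, and no shift is killed. Our shifts are indexed by a Hamming ball, for a suitable weight on exponent vectors. A function of few variables enlarges this ball only slightly, while $L$ distant leading monomials move it to $L$ nearly disjoint positions. Only a random set of ``active'' variables contributes to the weight. This lets us replace one factor of $s$ by $\log d$.

Counting shifts of distant leading monomials goes back to~\cite{KSS14,FLMS14,CM14}. The comparison of Hamming balls near the middle of the cube is in the spirit of Smolensky~\cite{Smo87}. We bound their overlaps by the Bhattacharyya estimate from coding theory. The active set plays the role of the random restriction in~\cite{KS15}.

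For Theorem~\ref{thm:main} we use a product of sparse polynomials whose derivatives are monomials indexed by a code. For Theorem~\ref{thm:lowdeg} we translate this polynomial and discard its terms of high degree, which we show contribute little to the measure.

\subsection{Overview of the identity test}

We give the variables weights so that any two monomials of equal weight are far apart. Let $P'$ be the part of $P$ of highest weight. By Theorem~\ref{thm:key}, the low order derivatives of $P'$ span a small space. A trailing monomial argument, of the kind used by Forbes~\cite{For15}, then shows that $P'$ has a monomial of small support when expanded around the all-ones point. Translating to create such monomials is an idea of~\cite{ASS13}, and the weights are in the style of~\cite{KS01}.

\section{Notation and Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$, and $\dist$ for Hamming distance. For $A\subseteq[N]$, $\F(X_A)$ is the field of rational functions in the variables indexed by $A$. Setting variables to constants in~\eqref{eq:model} does not increase $s$, $T$ or $d$. A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically. We use Hoeffding's inequality: a sum $\xi$ of $m$ independent $0/1$ random variables satisfies $\Pr[\xi\le\E\xi-t]\le e^{-2t^2/m}$ for $t\ge0$.

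\paragraph{Codes and difference sets.} We need two standard facts.

\begin{lem}[Gilbert--Varshamov]\label{lem:GV}
For every $m\ge1$ there are $\lceil e^{m/8}\rceil$ vectors in $\{0,1\}^m$ at pairwise distance at least $m/4$.
\end{lem}
\begin{proof}
By Hoeffding's inequality, a ball of radius $m/4$ contains at most an $e^{-m/8}$ fraction of the cube. Choose the vectors greedily.
\end{proof}

\begin{lem}\label{lem:paley}
If $p=2$ or $p$ is a prime with $p\equiv3\pmod4$, there is a set $B\subseteq\Z_p$ with $|(B+v)\,\triangle\,(B+v')|\ge p/2$ for all distinct $v,v'\in\Z_p$.
\end{lem}
\begin{proof}
For $p=2$ take $B=\{0\}$. Otherwise take the nonzero squares. These form the Paley difference set: it has $(p-1)/2$ elements, and two distinct translates share $(p-3)/4$ elements. The symmetric difference has size $(p+1)/2$.
\end{proof}

\paragraph{The complexity measure.} The measure depends on a pair $(p,B)$ from Lemma~\ref{lem:paley}, a set $I\subseteq[N]$ of \emph{active} variables, and a real number $0<\theta\le1$. Put $\lambda=e^{-\theta}$. Let $\K$ be the field generated over $\F$ by the $X_u^p$ for $u\in I$ and the $X_u$ for $u\notin I$. For $a\in\Z_p^I$, let $X^a=\prod_{u\in I}X_u^{a_u}$, with exponents taken in $\{0,\dots,p-1\}$. The \emph{type} of a monomial is its exponent vector restricted to $I$ and reduced modulo $p$.

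\begin{lem}\label{lem:basis}
Nonzero polynomials whose leading monomials have distinct types are linearly independent over $\K$. For $A\subseteq[N]$, the field $\F(X_A)$ lies in the $\K$-span of those $X^a$ with $a$ supported on $A\cap I$. In particular, the $X^a$ form a basis of $\F(X_1,\dots,X_N)$ over $\K$.
\end{lem}
\begin{proof}
Clear denominators in a linear dependence, so that all monomials of the coefficients have type $0$. The nonzero summands then have distinct leading monomials, and the largest of these cannot cancel. The span in the second statement is an integral domain of finite dimension over $\K$, so it is a field. It contains $X_u$ for every $u\in A$.
\end{proof}

For $a\in\Z_p^I$ let $\wt(a)=|\{u\in I:a_u\notin B\}|$. Let $V_m$ be the $\K$-span of the $X^a$ with $\wt(a)\le m$. To avoid estimating binomial coefficients, we average over the radius $m$. For a sequence $(t_m)_{m\ge0}$ put
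$$\Avg(t_m)=\frac{1-\lambda}{\zeta}\sum_{m\ge0}\lambda^mt_m,\qquad\text{where }\ \zeta=\sum_{a\in\Z_p^I}\lambda^{\wt(a)}.$$
Summing a geometric series shows that, for every function $\omega:\Z_p^I\to\N\cup\{\infty\}$,
\begin{equation}\label{eq:avg}
\Avg\big(|\{a:\omega(a)\le m\}|\big)=\frac1\zeta\sum_a\lambda^{\omega(a)}.
\end{equation}
In particular, $\Avg(\dim_\K V_m)=1$.

\begin{define}
For polynomials $f_1,\dots,f_L$, let $\Phi(f_1,\dots,f_L)=\Avg\big(\dim_\K(f_1V_m+\dots+f_LV_m)\big)$.
\end{define}

The next lemma is immediate from the definition.

\begin{lem}\label{lem:subadd}
We have $\Phi(f_1,\dots,f_L)\le L$ and
$$\Phi(f_1+g_1,\dots,f_L+g_L)\le\Phi(f_1,\dots,f_L)+\Phi(g_1,\dots,g_L).$$
\end{lem}

\section{Proof of the lower bound}\label{sec:lb}

\subsection{The target polynomials}\label{sec:target}

For positive integers $r,\kappa,b$ define
$$H_{r,\kappa,b}=\prod_{i=1}^r\ \sum_{S\subseteq[\kappa]}Y_{i,S}\prod_{j\in S}\prod_{t=1}^bX_{i,j,t}.$$
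Its $r$ factors are on disjoint sets of $\beta=2^\kappa+\kappa b$ variables each. Identify a tuple $\sigma=(S_1,\dots,S_r)$ with a vector in $\{0,1\}^{r\kappa}$. Let $Y_\sigma=\prod_iY_{i,S_i}$, and let $v_\sigma\in\{0,1\}^{r\kappa b}$ be $\sigma$ with every bit repeated $b$ times. Then $H_{r,\kappa,b}=\sum_\sigma Y_\sigma X^{v_\sigma}$. If $\op_\sigma$ is the composition of the operators $\vartheta$ belonging to the $r$ variables of $Y_\sigma$, then
\begin{equation}\label{eq:deriv}
\op_\sigma H_{r,\kappa,b}=Y_\sigma X^{v_\sigma}.
\end{equation}
By Lemma~\ref{lem:GV}, there is a set $\mathcal C$ of $L=\lceil e^{r\kappa/8}\rceil\ge 2$ tuples such that
\begin{equation}\label{eq:code}
r\kappa/8\le\ln L\le r\kappa,\qquad \dist(v_\sigma,v_{\sigma'})\ge r\kappa b/4\quad\text{for distinct }\sigma,\sigma'\in\mathcal C.
\end{equation}

To define $P_N$, consider all pairs $(\kappa,b)$ such that $b$ is a power of two and $r=\lfloor N/(2\beta)\rfloor\ge1$. There are at most $\log^2N\le N/2$ of them. Write each corresponding $H_{r,\kappa,b}$ in the first $r\beta\le N/2$ of the $N$ variables, and give each pair its own variable $Z_{\kappa,b}$ from the second half. Set
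$$P_N=\sum_{(\kappa,b)}Z_{\kappa,b}\,H_{r,\kappa,b}.$$
This is multilinear with $0/1$ coefficients. Its definition is a depth four formula of size $O(N^2\log^2N)$.

\subsection{Upper bound on the measure of a product}

\begin{lem}\label{lem:product}
Let $G=\prod_{j=1}^dQ_j$, and let $A_j$ index the variables of $Q_j$. Suppose that every union of at most $r$ of the sets $A_j$ has at most $\tau$ elements in $I$. Then for any operators $\op_1,\dots,\op_L$ of order at most $r$,
$$\Phi(\op_1G,\dots,\op_LG)\le e^{\theta\tau}.$$
\end{lem}
\begin{proof}
We may assume that $G\ne0$ and, after rounding down, that $\tau$ is an integer. By the product rule, $\op_lG$ is a sum of terms $G\cdot\prod_{j\in J}(Q_j'/Q_j)$, up to scalars. Here $|J|\le r$, and $Q_j'$ is a polynomial in the variables of $Q_j$.

By Lemma~\ref{lem:basis}, each product over $J$ is a $\K$-linear combination of monomials $X^a$ in which $a$ has at most $\tau$ nonzero coordinates. Adding such an $a$ to a vector changes its weight by at most $\tau$. Hence $(\op_lG)V_m\subseteq GV_{m+\tau}$ for all $l$ and $m$. The measure is therefore at most
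$$\Avg(\dim_\K V_{m+\tau})\le\lambda^{-\tau}\Avg(\dim_\K V_m)=e^{\theta\tau}.\qedhere$$
\end{proof}

\subsection{Lower bound on the measure from distant leading monomials}

For $v_1,\dots,v_L\in\Z_p^I$, let $U_m=\{z\in\Z_p^I:\min_l\wt(z-v_l)\le m\}$.

\begin{lem}\label{lem:balls}
We have $\displaystyle\Avg(|U_m|)\ge L-\sum_{l<l'}\left(1-\theta^2/30\right)^{\dist(v_l,v_{l'})}$.
\end{lem}
\begin{proof}
The function $\nu_l(z)=\lambda^{\wt(z-v_l)}/\zeta$ is a product probability distribution on $\Z_p^I$. By~\eqref{eq:avg}, $\Avg(|U_m|)=\sum_z\max_l\nu_l(z)$. Nonnegative reals $t_1,\dots,t_L$ satisfy
$$\max_lt_l\ \ge\ \sum_lt_l-\sum_{l<l'}\min(t_l,t_{l'})\ \ge\ \sum_lt_l-\sum_{l<l'}\sqrt{t_lt_{l'}}.$$
So it suffices to bound $\sum_z\sqrt{\nu_l(z)\nu_{l'}(z)}$. This sum is a product over the coordinates, and a coordinate where $v_l$ and $v_{l'}$ agree contributes $1$.

Consider a coordinate where they differ, and let $\nu,\nu'$ be the two marginals. Each takes only the values $1/\zeta_1$ and $\lambda/\zeta_1$, where $\zeta_1=|B|+\lambda(p-|B|)\le p$. By Lemma~\ref{lem:paley}, they differ at $p/2$ or more points. This coordinate therefore contributes
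$$1-\frac12\sum_{z\in\Z_p}\left(\sqrt{\nu(z)}-\sqrt{\nu'(z)}\right)^2\le1-\frac14\left(1-e^{-\theta/2}\right)^2\le1-\frac{\theta^2}{30}.$$
The last step uses $1-e^{-\theta/2}\ge3\theta/8$, valid for $0<\theta\le1$.
\end{proof}

\begin{lem}\label{lem:leading}
If the leading monomials of $f_1,\dots,f_L$ have types $v_1,\dots,v_L$, then $\Phi(f_1,\dots,f_L)\ge\Avg(|U_m|)$.
\end{lem}
\begin{proof}
For $z\in U_m$, choose $l$ with $\wt(z-v_l)\le m$. The polynomial $f_lX^{z-v_l}$ lies in $f_lV_m$, and its leading monomial has type $z$. By Lemma~\ref{lem:basis}, these $|U_m|$ polynomials are linearly independent over $\K$.
\end{proof}

\subsection{Choosing the active variables at random}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Choose a prime $p\equiv3\pmod4$ larger than the degree of $P$. Set
$$h=\min\{rs,\ln(Ld^r)\},\qquad\rho=\frac h{rs},\qquad\theta=\frac{\ln L}{6h}.$$
Since $\ln L\le h\le rs$, we have $0<\rho\le1$ and $0<\theta\le1$. Put each element of $[N]$ in $I$ independently with probability $\rho$.

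We first bound the expected measure from below. Exponents that differ in two of the leading monomials also differ modulo $p$. So if $\delta$ is the distance between their types, then
$$\E\,(1-\theta^2/30)^\delta\le(1-\rho\theta^2/30)^\Delta\le\exp\left(-\frac{\Delta\ln^2L}{1080\,rsh}\right)\le\frac1L.$$
Lemmas~\ref{lem:balls} and~\ref{lem:leading} now give $\E\,\Phi(\op_1P,\dots,\op_LP)\ge L/2$.

Next fix one product $G$ of the circuit, with sets of variables $A_1,\dots,A_d$. Call $I$ \emph{bad} if some union $A=A_{j_1}\cup\dots\cup A_{j_r}$ has $|A\cap I|>3h$. Each such union has $|A|\le rs$, so no $I$ is bad if $h=rs$. Otherwise $h=\ln(Ld^r)$. For a fixed $A$ we have
$$\E\,e^{|A\cap I|}=(1+\rho(e-1))^{|A|}\le e^{2h},$$
so $\Pr[|A\cap I|>3h]\le e^{-h}$ by Markov's inequality. A union bound over the $d^r$ tuples shows that $I$ is bad with probability at most $1/L$.

If $I$ is not bad, Lemma~\ref{lem:product} bounds $\Phi(\op_1G,\dots,\op_LG)$ by $e^{3\theta h}=\sqrt L$. In any case this measure is at most $L$. Its expectation is thus at most $\sqrt L+1\le2\sqrt L$. Summing over the $T$ products with Lemma~\ref{lem:subadd} gives $L/2\le2T\sqrt L$.
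\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a circuit for $P_N$. Put
$$C=35000,\qquad\ell=\min\{s,\log(2sd)\},\qquad\kappa=\lfloor\log(2s)\rfloor,$$
and note that $\frac12\log(2s)\le\kappa\le\ell\le s$. Let $b$ be the least power of two with $\kappa^2b\ge Cs\ell$. Then $b\le2Cs\ell/\kappa^2$, and so $\beta=2^\kappa+\kappa b\le3Cs\ell/\kappa$. Let $r=\lfloor N/(2\beta)\rfloor$. We claim that
\begin{equation}\label{eq:claim}
\log(4T)\ge r\kappa/16.
\end{equation}

This is trivial if $r=0$. Otherwise, set $Z_{\kappa,b}=1$ and the other $Z$ variables to zero, which gives a circuit for $H_{r,\kappa,b}$. We apply Theorem~\ref{thm:key} to the operators $\op_\sigma$ with $\sigma\in\mathcal C$, taking $\Delta=r\kappa b/4$. By~\eqref{eq:deriv} and~\eqref{eq:code}, the distance condition holds and $\ln L\le r\kappa\le rs$. Also $\ln(Ld^r)\le r(\kappa+\log d)\le r\log(2sd)$. Therefore
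$$\Delta\ln L\ge\frac{r^2\kappa^2b}{32}\ge1080\,r^2s\ell\ge1080\,rs\cdot\min\{rs,\ln(Ld^r)\}.$$
We conclude that $4T\ge\sqrt L\ge e^{r\kappa/16}$, which proves~\eqref{eq:claim}. Since $r\ge N\kappa/(6Cs\ell)-1$,
$$\log(8sT)\ge\log(4T)+\kappa\ge\frac{N\kappa^2}{96\,Cs\ell}\ge\frac{N\log^2(2s)}{384\,Cs\ell}.$$

For the upper bound, consider any summand $Z_{\kappa,b}H_{r,\kappa,b}$ of $P_N$. If $\beta\le s$, it is already a product of at most $N$ polynomials in at most $s$ variables each. If $\beta>s$, expand it into its $2^{\kappa r}\le(2\beta)^{N/\beta}$ monomials, each a product of at most $N$ variables. The function $(2x)^{1/x}$ is nonincreasing on the positive integers, so there are at most $(2s)^{N/s}$ monomials. Finally, $P_N$ has at most $\log^2N$ summands.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In item~1, both $\log(2s)$ and $\log(2sd)$ are $\Theta(\log N)$. Hence $\log(8sT)=\Omega((N/s)\log N)$, and the factor $8s$ is absorbed because $N/s\to\infty$. The upper bound in Theorem~\ref{thm:main} matches this.

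For item~2, the product of $\log(8sT)$ and $\log(2sd)$ is at least $c(N/s)\log^2(2s)$. Their sum $\log(16s^2Td)$ is thus at least $2\sqrt{cN/s}\,\log(2s)$, and $16s^2\le(2s)^4$. The resulting bound is $N^{\omega(1)}$ for $\sqrt N\le s=o(N)$, and $2^{\Omega(N^{1/4})}$ for smaller $s$. For $s=\Omega(N)$, use the upper bound in Theorem~\ref{thm:main}.

Item~3 holds because the minimum in Theorem~\ref{thm:main} is at most $s$.
\end{proof}

\subsection{Reducing the degree: proof of Theorem~\ref{thm:lowdeg}}

Let $n$ be large, and set
$$r=\left\lfloor\sqrt{n/2001}\right\rfloor,\qquad\kappa=\lceil\log r\rceil,\qquad b=\left\lceil3840\,r^2/\kappa^2\right\rceil,\qquad n_0=2000\,r^2.$$
Rename the $X$ variables of $H_{r,\kappa,b}$ as $X_1,\dots,X_M$. Here $M=r\kappa b$, so
$$3840\,r^3/\kappa\le M\le3841\,r^3/\kappa.$$
We identify vectors in $\{0,1\}^M$ with subsets of $[M]$. Let $f_\sigma=\prod_{u\in v_\sigma}(1+X_u)$, and let $g_\sigma$ be the sum of its terms of degree greater than $n_0$. Define
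$$H^*=\sum_\sigma Y_\sigma\,(f_\sigma-g_\sigma).$$
This is the part of degree at most $n_0+r\le n$ of $H_{r,\kappa,b}(1+X_1,\dots,1+X_M,Y)$. By the standard computation of homogeneous components, it has circuits of size $n^{O(1)}$ over every field.

\begin{lem}\label{lem:trunc}
Suppose that $H^*$ is a sum of $T$ products of polynomials, each of which involves at most $r$ of the $X$ variables. Then $T\ge r^{r/16}/4$.
\end{lem}
\begin{proof}
Take $\mathcal C$ and $L$ as in~\eqref{eq:code}. Use the measure with $p=2$, $B=\{0\}$ and $\theta=(\ln L)/(2r^2)\le1$, the active variables being $X_1,\dots,X_M$. Then $\wt(a)$ is the usual Hamming weight. All tuples below are indexed by $\sigma\in\mathcal C$.

We have $\op_\sigma H^*=Y_\sigma(f_\sigma-g_\sigma)$, and $Y_\sigma$ is a nonzero element of $\K$. Lemma~\ref{lem:subadd} and Lemma~\ref{lem:product} with $\tau=r^2$ give
\begin{equation}\label{eq:truncub}
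\Phi\big((f_\sigma-g_\sigma)_\sigma\big)\le T\sqrt L.
\end{equation}

For a lower bound we pass to the multilinear projection of~\cite{KLSS14}. Let $R=\F[X_1,\dots,X_M]/(X_1^2,\dots,X_M^2)$, and let $R_m$ be the span of its monomials of degree at most $m$. For $q_1,\dots,q_L\in\F[X_1,\dots,X_M]$ put
$$\Phi_0(q_1,\dots,q_L)=\Avg\big(\dim_\F(q_1R_m+\dots+q_LR_m)\big),$$
and define $\Phi_0$ in the same way for a single polynomial. The coordinates of $q_lX^a$ in the basis of Lemma~\ref{lem:basis} are polynomials in $X_1^2,\dots,X_M^2$. Setting these squares to zero gives the coordinates in $R$, and cannot increase the rank. So $\Phi\ge\Phi_0$, and therefore
\begin{equation}\label{eq:split}
\Phi\big((f_\sigma-g_\sigma)_\sigma\big)\ge\Phi_0\big((f_\sigma)_\sigma\big)-\sum_{\sigma\in\mathcal C}\Phi_0(g_\sigma).
\end{equation}

\emph{The main term.} In $R$ we have $(1+X_u)(1-X_u)=1$. For $S\subseteq[M]$ with $|S|\le m$, the space $f_\sigma R_m$ therefore contains
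$$f_\sigma\prod_{u\in S\cap v_\sigma}(1-X_u)\prod_{u\in S\setminus v_\sigma}X_u=\prod_{u\in v_\sigma\setminus S}(1+X_u)\prod_{u\in S\setminus v_\sigma}X_u.$$
The unique monomial of highest degree on the right is $X^{v_\sigma\triangle S}$. Hence $\dim_\F\sum_\sigma f_\sigma R_m\ge|U_m|$, where $U_m$ is formed from the centres $v_\sigma$. These are at pairwise distance at least $M/4$, and
$$\frac M4\cdot\frac{\theta^2}{30}=\frac{M\ln^2L}{480\,r^4}\ge\ln L$$
by~\eqref{eq:code}. Lemma~\ref{lem:balls} gives $\Phi_0((f_\sigma)_\sigma)\ge L/2$.

\emph{The discarded terms.} Let $m_0=\lfloor(M-n_0)/2\rfloor$, which is positive for large $n$. Multiplication by $g_\sigma$ sends every monomial of degree greater than $m_0$ into the span of the monomials of degree at least $M-m_0$. That span has the same dimension as $R_{m_0}$. Consequently
$$\dim_\F g_\sigma R_m\le2\dim_\F R_{\min(m,m_0)}\qquad\text{for all }m.$$
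By~\eqref{eq:avg}, $\Phi_0(g_\sigma)\le2\Pr[\xi\le m_0]$, where $\xi$ is binomial with $M$ trials and success probability $\lambda/(1+\lambda)\ge1/2-\theta/4$. Since $\theta M\le1921\,r^2\le n_0$, we have $\E\xi-m_0\ge n_0/4$. Hoeffding's inequality gives
$$\Phi_0(g_\sigma)\le2e^{-n_0^2/(8M)}\le2e^{-130\,r\kappa}\le1/4.$$

Combining these estimates with~\eqref{eq:truncub} and~\eqref{eq:split} yields $T\sqrt L\ge L/4$. Thus $4T\ge e^{r\kappa/16}\ge r^{r/16}$.
\end{proof}

It remains to make $H^*$ robust to restrictions. As in~\cite{KS17}, we replace variables by sums of new variables.

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Let $w=\lfloor N/(2M)\rfloor$. Since $N\ge n^2$, we have $w\ge N/(4M)$ for large $n$. Obtain $F_{n,N}$ from $H^*$ by substituting $X_{u,1}+\dots+X_{u,w}$ for each $X_u$. It is multilinear, has degree at most $n$, uses $Mw+r2^\kappa\le N$ variables, and has circuits of size $N^{O(1)}$.

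Take a $\sop$ circuit for $F_{n,N}$ with $s\le N/n^{1+\epsilon}$. For each $u$ independently, keep one uniformly random variable $X_{u,t}$ and set the other $w-1$ to zero. Up to renaming, the result computes $H^*$. A fixed factor retains $r$ or more of the $X$ variables with probability at most
$$\binom sr w^{-r}\le\left(\frac{es}{rw}\right)^r\le\left(\frac{4eM}{r\,n^{1+\epsilon}}\right)^r=\left(O(r^{-2\epsilon})\right)^r\le r^{-\epsilon r},$$
once $n$ is large in terms of $\epsilon$. If $Td<r^{\epsilon r}$, then some restriction leaves fewer than $r$ of the $X$ variables in every factor, and Lemma~\ref{lem:trunc} applies. In either case,
$$Td\ge\min\{r^{\epsilon r},\ r^{r/16}/4\}=n^{\Omega_\epsilon(\sqrt n)}.\qedhere$$
\end{proof}

\section{Application to polynomial identity testing}\label{sec:pit}

We now prove Theorem~\ref{thm:pit}.

\subsection{Construction of the hitting set}

Set
$$r=\lceil2\log T\rceil+5,\qquad\Delta=\big\lceil1600\,rs\min\{s,\log(2d)\}\big\rceil.$$
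Choose a prime $q$ with $\max(N,k)<q\le2\max(N,k)$, and let $\Gamma=Nkq$. Give $X_u$ the weight
$$w_u=\sum_{j=0}^{\Delta-1}(u^j\bmod q)\,\Gamma^j<\Gamma^\Delta.$$
The weight of a monomial $X^a$ is $\sum_uw_ua_u$.

Let $\mathcal A$ be the set of points of $\{0,1,\dots,k\}^N\subseteq\F^N$ that have fewer than $r$ coordinates different from $1$. Let $\mathcal T$ be a set of $Nk\Gamma^\Delta+1$ field elements, taken from an extension if necessary. Define
$$\mathcal H=\big\{(\alpha_1t^{w_1},\dots,\alpha_Nt^{w_N}):\alpha\in\mathcal A,\ t\in\mathcal T\big\}.$$
We have $|\mathcal A|\le(Nk+1)^r$ and $r\le\Delta$. So $|\mathcal H|\le(2Nk)^{O(\Delta)}$, and $\mathcal H$ can be listed in time $(2Nk)^{O(\Delta)}$. This is the bound in Theorem~\ref{thm:pit}.

\subsection{Proof of correctness}

\begin{lem}\label{lem:weights}
Two distinct monomials of individual degree at most $k$ and of equal weight are at distance greater than $\Delta$.
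\end{lem}
\begin{proof}
Let the exponent vectors be $a$ and $a'$. The base $\Gamma$ digits of the weight of $X^a$ are the numbers $\sum_u(u^j\bmod q)\,a_u$, since each of these is less than $\Gamma$. Equal weights therefore give
$$\sum_uu^j(a_u-a'_u)\equiv0\pmod q\qquad\text{for }0\le j<\Delta.$$
The vector $a-a'$ is nonzero modulo $q$. Any $\Delta$ or fewer columns of this Vandermonde system are linearly independent modulo $q$, so $a-a'$ has more than $\Delta$ nonzero entries.
\end{proof}

Let $P\ne0$ belong to the class in Theorem~\ref{thm:pit}, and let $P'$ be the sum of its terms of highest weight.

\begin{lem}\label{lem:support}
There is a point $\alpha\in\mathcal A$ with $P'(\alpha)\ne0$.
\end{lem}
\begin{proof}
Write $\widetilde P(U)=P'(1+U_1,\dots,1+U_N)$, and let $U^a$ be its lexicographically smallest monomial. We claim that fewer than $r$ variables occur in $U^a$.

Suppose not, and let $E$ index $r$ of these variables. For $S\subseteq E$, let $\vartheta_S$ be the composition of the $\vartheta_u$ with $u\in S$. In the variables $U$, the polynomial $\vartheta_SP'$ is
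$$\prod_{u\in S}(1+U_u)\cdot\Big(\prod_{u\in S}\frac{\partial}{\partial U_u}\Big)\widetilde P.$$
For $u\in E$ we have $1\le a_u\le k$, so $a_u\ne0$ in $\F$. The smallest monomial of the displayed polynomial is therefore $U^a/\prod_{u\in S}U_u$. These monomials are distinct, so the $2^r$ polynomials $\vartheta_SP'$ are linearly independent over $\F$.

Order the monomials in $X$ by weight, breaking ties lexicographically. Gaussian elimination gives $L=2^r$ operators $\op_1,\dots,\op_L$ of order at most $r$ for which the $\op_lP'$ are nonzero and have distinct leading monomials. Operators only rescale monomials. Hence $\op_lP$ has the same leading monomial as $\op_lP'$, and this monomial occurs in $P'$. By Lemma~\ref{lem:weights}, these $L$ monomials are at pairwise distance greater than $\Delta$. Moreover $L\le e^{rs}$, and
$$\Delta\ln L\ge1600\ln2\cdot r^2s\min\{s,\log(2d)\}\ge1080\,rs\cdot\min\{rs,\ln(Ld^r)\}.$$
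Theorem~\ref{thm:key} gives $T\ge2^{r/2}/4>T$, a contradiction. This proves the claim.

It follows that $P'$ stays nonzero when we set $X_u=1$ for all $u$ with $a_u=0$. What remains is a polynomial of individual degree at most $k$ in fewer than $r$ variables. It cannot vanish on the whole grid with coordinates in $\{0,1,\dots,k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pit}]
Take $\alpha$ from Lemma~\ref{lem:support}. The univariate polynomial $P(\alpha_1t^{w_1},\dots,\alpha_Nt^{w_N})$ has leading coefficient $P'(\alpha)\ne0$ and degree at most $Nk\Gamma^\Delta$. So it is nonzero at some $t\in\mathcal T$, and $\mathcal H$ is a hitting set.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is $T\ge2^{\Omega(N/s)}$ for some explicit polynomial when $d$ is unrestricted? The same bound for $Td$ would already close the gap left by Corollary~\ref{cor:main}. Our loss of $\log d$ comes from the union bound over $r$-tuples of factors in the proof of Theorem~\ref{thm:key}.
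\item Does some explicit polynomial need superpolynomial size when $s=\epsilon N$, for a small constant $\epsilon>0$? By~\cite{KOS19}, such a polynomial cannot have small syntactically multilinear circuits.
\item Does Theorem~\ref{thm:pit} hold in small characteristic? We use the characteristic only in Lemma~\ref{lem:support}. It would also be interesting to have hitting sets of polynomial size for constant $s$.
\end{enumerate}

\end{document}
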